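\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\CC}{\mathscr C}
\newcommand{\FF}{\mathscr F}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}
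\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Heat-kernel decay for arbitrary i.i.d.\ conductances]
{Heat-kernel decay in four-dimensional i.i.d.\ random conductance models with an arbitrary law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random walk on $\Z^4$ among i.i.d.\ conductances in $[0,\infty)$, assuming only that the positive conductances are supercritical. We expand the quenched return probability into a homogenized term and a deterministic trapping term. For every law the expansion holds in probability, and it holds almost surely as a lower bound. We give a necessary and sufficient integrability condition for it to hold almost surely. With a finite mean this condition is satisfied, and the logarithmic anomaly found by Biskup and Boukhadra is confined to a sparse set of times. With an infinite mean the subsequence in their theorem can be removed: for every $\lambda_n\to\infty$ there is a law with a Brownian scaling limit whose return probability exceeds the Gaussian value by a factor $\log(n)/\lambda_n$ at all large times. For Cauchy tails the ratio to the Gaussian value tends to $3/2$ in probability and is almost surely unbounded.
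\end{abstract}

\maketitle

\section{Introduction and Results}

The scaling limits of the Random Conductance Model are understood in much greater generality than its return probabilities. This paper concerns the latter in dimension four. Let $\B$ be the set of nearest-neighbor edges of $\Z^4$ and let $\omega=(\omega_b)_{b\in\B}$ be i.i.d.\ with values in $[0,\infty)$ and law $\PP$. Our only standing assumption is
\begin{equation}\label{super}
\PP(\omega_b>0)>p_\cc,
\end{equation}
where $p_\cc$ is the bond percolation threshold. The positive edges then have a unique infinite cluster $\CC$, and we write $\PP_0:=\PP(\,\cdot\,|\,0\in\CC)$. The walk $X$ is the Markov chain on $\CC$ with kernel
\[
\sP_\omega(x,y):=\frac{\omega_{xy}}{\pi_\omega(x)},\qquad \pi_\omega(x):=\sum_y\omega_{xy}.
\]

If $\E\omega_b<\infty$, then $X$ obeys a non-degenerate quenched invariance principle (Mathieu~\cite{M}, Biskup and Prescott~\cite{BP}, Barlow and Deuschel~\cite{BD}, Andres, Barlow, Deuschel and Hambly~\cite{ABDH}). Cauchy tails at infinity still give Brownian motion after a logarithmic change of scale (Barlow and Zheng~\cite{BZ}), and heavier power tails give fractional kinetics (Barlow and \v Cern\'y~\cite{BC}).

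For bounded conductances, Berger, Biskup, Hoffman and Kozma~\cite{BBHK} proved that $\sP^{2n}_\omega(0,0)=O(n^{-2}\log n)$. Biskup and Boukhadra~\cite{BB} showed that the logarithm cannot be improved by any prescribed rate: given $\lambda_n\uparrow\infty$, there is a law on $(0,1]$ for which
\begin{equation}\label{BBthm}
\sP^{2n}_\omega(0,0)\ge C(\omega)\frac{\log n}{\lambda_n n^2}
\end{equation}
along a deterministic subsequence, with $C(\omega)>0$. Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} then sharpened the upper bound to $o(n^{-2}\log n)$. In the other direction, local limit theorems hold under moment or tail conditions; see Andres, Deuschel and Slowik~\cite{ADS}, Boukhadra, Kumagai and Mathieu~\cite{BKM}, and Bella and Sch\"affner~\cite{BS}. These results identify the worst case among bounded laws, or exclude the anomaly. They do not give the decay for a general law, nor do they say whether the subsequence in \eqref{BBthm} is needed.

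We will replace \eqref{BBthm} by a formula that applies to every law and at all large times. Its statement needs a few definitions. The Green's function $G(x,y):=\sum_{n\ge0}\sP_\omega^n(x,y)/\pi_\omega(y)$ is finite. By \cite{ABDH}, $|x|^2G(0,x)$ tends to a deterministic $\fa\in(0,\infty)$ as $x\to\infty$ in $\CC$. Set $\kappa:=\pi^2\fa^2$.

Call an edge \emph{strong} if $\omega_b\ge\alpha$, and let $\CC_\alpha$ be the infinite cluster of strong edges. A \emph{hole} is a component of $\CC\setminus\CC_\alpha$ in the graph of positive edges. We fix $\alpha>0$ so that the strong edges are supercritical and the diameter of the hole containing the origin has an exponential tail. Every small $\alpha$ will do, by \cite[Proposition~2.3]{BP} applied to $\omega\wedge1$.

We partition the positive edges of $\CC$ into \emph{cells}. The positive edges meeting a given hole form one cell, and each remaining edge is a cell by itself. For a cell $H$, let $V_H$ be the set of endpoints of its edges. Its \emph{root} $x_H$ is the lexicographically first point of $V_H$. Put
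\[
m_H(x):=\sum_{b\in H\colon b\ni x}\omega_b,\qquad
K_H:=\Bigl(\sqrt{m_H(x)}\,G(x,y)\sqrt{m_H(y)}\Bigr)_{x,y\in V_H},
\]
so that $\sum_Hm_H=\pi_\omega$ on $\CC$. Let $\mu_H$ be the spectral measure of the positive definite matrix $K_H^{-1}$ for the vector $\sqrt{m_H}$. Its atoms are the escape rates of the cell. Define
\begin{equation}\label{cnu}
c_H(z):=\int\frac{zs}{z+s}\,\mu_H(\dd s),\qquad \nu_H(t):=\int s^2\e^{-ts}\mu_H(\dd s),
\end{equation}
and let $c_x$ and $\nu_x$ be the sums of these functions over the (at most eight) cells with root $x$. Finally, set
\begin{equation}
\psi(z):=\E c_0(z),\qquad R_t:=\psi(1/t)^{-1/2},\qquad
\beta_t:=\frac{\psi'(1/t)}{t\psi(1/t)}\in(0,1],
\end{equation}
\begin{equation}
Y_x(t):=tR_t^2\,\nu_x(t),\qquad
A_t:=\E\biggl[Y_0(t)\log_+\frac{R_t^2}{\sqrt{1\vee Y_0(t)}}\biggr],\qquad
Y_x^*:=\sup_{t\ge1}\frac{Y_x(t)}{1+A_t}.
\end{equation}
The length $R_t$ is the spatial scale that goes with time $t$. We will see that $R_t^2\asymp t/\fm(t)$, where $\fm(t):=\E(\omega_b\wedge t)$, and that $A_t=O(\log R_t)$.

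\begin{theorem}\label{Th}
Let $\PP$ be any i.i.d.\ law satisfying \eqref{super}. For even $t$, define $\Theta_t=\Theta_t(\omega)$ by
\begin{equation}\label{main}
\sP_\omega^t(0,0)=\frac{2\kappa\,\pi_\omega(0)}{tR_t^2}\Bigl[\beta_t\e^{1-1/\beta_t}+A_t+(1+A_t)\Theta_t\Bigr].
\end{equation}
Then, as $t\to\infty$:
\begin{enumerate}
\item $\Theta_t\to0$ in $\PP_0$-probability, and $\liminf\Theta_t=0$ $\PP_0$-a.s.
\item If $\E Y_0^*<\infty$, then $\Theta_t\to0$ $\PP_0$-a.s.
\item If $\E Y_0^*=\infty$, then $\limsup\Theta_t=\infty$ $\PP_0$-a.s.
\end{enumerate}
\end{theorem}

All laws with a finite mean fall under (2).

\begin{corollary}\label{C:finite}
Suppose that $\E\omega_b<\infty$ and put $\bar m:=\E(\pi_\omega(0);\,0\in\CC)$. Then, $\PP_0$-a.s.,
\[
\sP_\omega^{2n}(0,0)\sim\frac{\kappa\bar m\,\pi_\omega(0)}{2n^2}\,(1+A_{2n}).
\]
Here $A_t=o(\log t)$ and $\int_2^\infty A_t\,\dd t/(t\log t)<\infty$, and in particular $\liminf A_{2n}=0$. If $0<\omega_b\le1$ a.s., then for some $c>0$,
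\begin{equation}\label{rho}
A_{2n}\ge c\rho_n\log n-o(1),\qquad
\rho_n:=\PP(\omega_b\ge\tfrac12)\,\PP(\tfrac1n\le\omega_b\le\tfrac2n)^{14}.
\end{equation}
\end{corollary}

Choosing a law with $\rho_n\ge1/\lambda_n$ along a sparse sequence gives \eqref{BBthm}. The corollary also extends the upper bound of \cite{BLRV} to all laws with a finite mean, and it shows that none of these laws is anomalous at all times. Infinite means behave differently.

\begin{corollary}\label{C:rv}
Suppose that $\omega_b\ge1$ a.s.\ and that $p(u):=\PP(\omega_b>u)$ is regularly varying with index $-\gamma$, where $0<\gamma\le1$. Let $\sC$ be the effective conductance from the set $\{0,\hat\e_1\}$ to infinity. Then the ratio of $\sP_\omega^{2n}(0,0)$ to
\begin{equation}\label{rv}
\frac{\kappa\,\pi_\omega(0)}{n^2}\Bigl[4\fm(n)+2\gamma^2\Gamma(1+\gamma)\,\E(\sC^{1-\gamma})\,np(n)\log n\Bigr]
\end{equation}
tends to one in probability and has lower limit one a.s. If $\gamma<1$, or if $p(u)\sim c/u$, its upper limit is infinite a.s.
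\end{corollary}

When $\gamma=1$ we call $4\kappa\pi_\omega(0)\fm(n)n^{-2}$ the \emph{Gaussian value}. It is the density at the origin of the approximating Brownian motion, multiplied by the parity factor $2$ and by the relative weight $\pi_\omega(0)/(8\fm(n))$ of the origin. In the Cauchy case $p(u)\sim c/u$ of \cite{BZ}, the expression \eqref{rv} is asymptotic to $3/2$ times the Gaussian value. Slightly heavier tails produce the anomaly of \eqref{BBthm} with no subsequence.

\begin{theorem}\label{T:all}
For every sequence $\lambda_n\to\infty$ there is an i.i.d.\ law on $[1,\infty)$, with $\fm$ slowly varying, such that for a.e.\ $\omega$:
\begin{enumerate}
\item the process $r\mapsto\sqrt{\fm(n)/n}\,X_{\lfloor nr\rfloor}$ converges in law to a non-degenerate Brownian motion;
\item for all sufficiently large $n$,
\[
\sP_\omega^{2n}(0,0)\ge\frac{\log n}{\lambda_n}\cdot\frac{4\kappa\,\pi_\omega(0)\,\fm(n)}{n^2}.
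\]
\end{enumerate}
\end{theorem}

The mechanism is the one discovered in \cite{BB}: the walk waits in a trap, and traps on many spatial scales contribute equally. A cell at $x$ adds about $G(0,x)^2\nu_x(t)$ to the heat kernel. Cells with $Y_x(t)\approx y$ typically contribute only when $y^{1/4}\lesssim|x|\lesssim R_t$, and summing $|x|^{-4}$ over this range gives the logarithm in $A_t$. Occasionally such a cell lies much closer to the origin. Whether this happens infinitely often is decided by $\E Y_0^*$. To make this precise we work with the resolvent, for which the interaction between cells has a sign, and return to the heat kernel by analytic interpolation.

\begin{remarks}\label{rem}
(1) Formula \eqref{main} is an asymptotic equivalence, in the sense given by (1--3), whenever $\liminf\beta_t>0$. This holds for instance if $\limsup_{u\to\infty}u\PP(\omega_b>u)/\fm(u)<1$. For extremely heavy or lacunary upper tails, $\beta_t$ and $A_t$ may both tend to zero along a sequence. At those times the theorem gives only $\sP^t_\omega(0,0)=o(t^{-1}R_t^{-2})$ in probability, and we do not identify the true order.

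(2) The use of a strong cluster and its holes comes from \cite{BBHK,BP,M}. Describing a large edge through the effective conductance from its endpoints to infinity goes back to \cite{BC,BZ}. Replacing many small obstacles by their density of capacity is the classical ``crushed ice'' principle; see Rauch and Taylor~\cite{RT}. The contrast between (1) and (3) is modeled on sums with infinite mean (Feller~\cite{F}). Almost sure heat-kernel fluctuations for the one-dimensional Bouchaud model were found by Andres, Croydon and Kumagai~\cite{ACK}.
\end{remarks}

Section~\ref{s2} reduces Theorem~\ref{Th} to a Key Lemma and to a statement about a sum over traps. These are proved in Sections~\ref{s3} and~\ref{s4}, using facts about the environment that are established in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} derives the remaining results.

\section{Key steps of the proof}\label{s2}

We write $|x|$ for the Euclidean norm, $B(x,r)$ for the closed ball, and $\la x\ra:=1+|x|$. The pairing $\la f,f'\ra$ uses counting measure. Constants $C,c$ depend only on the law and on $\alpha$, while $C_\omega$ may also depend on the environment. Let $\LL f(x):=\sum_y\omega_{xy}(f(x)-f(y))$ and $\EE(f):=\la f,\LL f\ra$. The capacity $\capa(V)=\la\1,(G|_{V\times V})^{-1}\1\ra$ is the infimum of $\EE(f)$ over finitely supported $f$ equal to one on $V$.

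By \eqref{cnu}, $c_H$ is increasing and concave, $\nu_H$ is decreasing, and
\begin{equation}\label{elem}
\begin{gathered}
c_H(z)\le z\|m_H\|_1\wedge\capa(V_H),\qquad c_H(z/t)\le(1+z)c_H(1/t),\\
t\nu_H(t)+t^2|\nu_H'(t)|+\int_t^\infty\nu_H(u)\,\dd u\le Cc_H(1/t).
\end{gathered}
\end{equation}
Put $\xi_b(z):=1\wedge z\omega_b$. The first lemma identifies the spatial scale.

\begin{lemma}\label{L:scale}
The variable $\sup_zc_0(z)$ has all moments, and $\psi(z)\asymp\E\xi_b(z)$ for $0<z\le1$.
\end{lemma}

Thus $R_t$ increases continuously to infinity. By concavity, $R_t^2/t$ is non-increasing, so $Y_x(t)\to0$ for each fixed $x$. By \eqref{elem}, $\Phi_t:=\E Y_0(t)$ is bounded and $Y_0(t)\le CR_t^2\sup_zc_0(z)$. For each $\eta>0$, the quantity $\E(Y_0(t);Y_0(t)>R_t^{2+\eta})$ therefore decays faster than any power of $R_t$. It follows that
\begin{equation}\label{APhi}
(1-o(1))\Phi_t\log R_t-o(1)\le A_t\le2\Phi_t\log R_t,\qquad t\to\infty.
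\end{equation}

The randomness of the return probability is carried by the \emph{trap sum}
\[
\Sigma_t:=\frac1{\pi^2}\sum_{0<|x|\le R_t}\frac{Y_x(t)}{|x|^4}.
\]

\begin{lemma}[Key Lemma]\label{key}
$\PP_0$-a.s., as $t\to\infty$ through even integers,
\[
Q_t:=\frac{tR_t^2}{2\kappa\pi_\omega(0)}\sP_\omega^t(0,0)=\beta_t\e^{1-1/\beta_t}+\Sigma_t+o(1+A_t+\Sigma_t).
\]
\end{lemma}

\begin{proposition}\label{P:sum}
Statements (1--3) of Theorem~\ref{Th} hold for $\Theta_t':=(\Sigma_t-A_t)/(1+A_t)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Th} from the Key Lemma and Proposition~\ref{P:sum}]
The Key Lemma gives $\Theta_t=\Theta_t'+o(1+|\Theta_t'|)$ a.s.
\end{proof}

Both steps rest on three lemmas about the environment, which we state now. Write
\[
g:=G(0,\cdot),\qquad \bar g_H:=\max_{V_H}g,\qquad \bar G(H,H'):=\max_{V_H\times V_{H'}}G,\qquad a_H:=c_H(1/t)\,\bar g_H.
\]

\begin{lemma}[Green's function]\label{L:green}
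There is $\theta>0$ such that $\PP_0$-a.s.:
\begin{enumerate}
\item[(a)] For all cells, $\diam V_H\le C_\omega\log^C(2+|x_H|)$ and
\[
C_\omega^{-1}\le\la x_H\ra^2\bar g_H\le C_\omega,\qquad \osc_{V_H}g\le C_\omega\la x_H\ra^{-2-\theta}.
\]
\item[(b)] For large $R$, we have $G(x,y)\le C|x-y|^{-2}$ if $x,y\in\CC$, $|x|\le R^2$ and $|x-y|\ge\sqrt R$.
\item[(c)] For each $M\ge1$, we have $|x-y|^2G(x,y)\to\fa$ as $R\to\infty$, uniformly over $x,y\in\CC$ with $|x|\le MR$ and $|x-y|\ge R/M$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Density]\label{L:dens}
$\PP_0$-a.s., the following hold as $t\to\infty$, with $R:=R_t$.
\begin{enumerate}
\item[(a)] Uniformly over lattice cubes $I\subset\{R^{2/3}\le|x|\le R^{3/2}\}$ of side at least $R^{2/3}$,
\[
\sum_{x\in I}c_x(1/t)=(1+o(1))|I|R^{-2}.
\]
\item[(b)] For all large $t$,
\[
\sum_{|x_H|\le R}a_H\bar g_H\le R^{-2+1/100},\quad
\sum_{|x_H|\le R^{3/4}}a_H\le R^{-1/3},\quad
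{\sum}^*a_H\bar G(H,H')a_{H'}\le R^{-7/3}.
\]
The last sum is over pairs $H\ne H'$ rooted in $B(0,R^{3/2})$ for which at least one of $|x_H|$, $|x_{H'}|$ and $|x_H-x_{H'}|$ is at most $R^{3/4}$.
\end{enumerate}
\end{lemma}

The third lemma says that $c_x$ and $\nu_x$ are nearly local. Let $\B_x$ be the union of the cells with root $x$, and put
\[
W_x:=\sup_{t\ge1}R_t^2c_x(1/t),\qquad w_b:=\frac1{\PP(\omega_b\ge u)}\Big|_{u=\omega_b}.
\]
Then $Y_x(t)\le CW_x<\infty$ for $t\ge1$. The $w_b$ are i.i.d.\ and satisfy $\PP(w_b>u)\le1/u$. For a constant $k$, set $\ell_x:=(\log|x|)^k$ and $\epsilon_x:=\ell_x^{-9}$. The \emph{window} of $x$ is the set of edges meeting $B(x,\ell_x^{25})$.

\begin{lemma}[Localization]\label{L:loc}
There are constants $k\ge3$ and $r_*$, and events $\GG_x$ for $|x|\ge r_*$, such that $\PP(\GG_x^\cc)$ decays faster than any power of $|x|$ and:
\begin{enumerate}
\item[(a)] On $\GG_x$, the edges of $\B_x$ lie in $B(x,2\ell_x)$, $\sup_zc_x(z)\le C\ell_x^4$, and $W_x\le C\ell_x^4\sum_{b\in\B_x}w_b$.
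\item[(b)] $\sum_{|x|\ge r_*}\E(1\wedge\epsilon_xW_x|x|^{-4})<\infty$. In particular, $\sum_{|x|\ge r_*}\epsilon_xW_x|x|^{-4}<\infty$ a.s.
\item[(c)] If $\omega,\omega'\in\GG_x$ agree on the window of $x$, then for all $t>0$,
\[
|c_x^\omega(1/t)-c_x^{\omega'}(1/t)|+t|\nu_x^\omega(t)-\nu_x^{\omega'}(t)|\le C\epsilon_x\,c_x^\omega(1/t).
\]
\end{enumerate}
\end{lemma}

Let $\FF_x$ be generated by the conductances in the window of $x$. For a variable $Z_x\ge0$ attached to $x$, define $\widetilde Z_x:=\E(Z_x\1_{\GG_x}|\FF_x)$ by integrating out the other conductances. Put
\[
\GG_x':=\GG_x\cap\{\PP(\GG_x^\cc|\FF_x)\le\epsilon_x\}.
\]
By Markov's inequality, the probability that $\GG_x'$ fails also decays faster than any power. Part (c) shows that on $\GG_x'$, for all $t\ge1$,
\begin{equation}\label{tilde}
\begin{gathered}
|\widetilde c_x(1/t)-c_x(1/t)|\le C\epsilon_xc_x(1/t),\qquad
|\widetilde Y_x^*-Y_x^*|\le C\epsilon_xW_x,\\
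|\widetilde Z_x-Z_x|\le C\epsilon_xW_x|x|^{-4}\quad\text{for }Z_x=\varphi(|x|^{-4}Y_x(t)),
\end{gathered}
\end{equation}
where $\varphi\ge0$ is any $1$-Lipschitz function with $\varphi(0)=0$.

\section{Proof of Key Lemma}\label{s3}

We first explain how the heat kernel is recovered from the resolvent. For a finite signed measure $\varrho$ on the compact interval $[0,\infty]$, put
\[
f(z):=\int\frac{z(1+s)}{z+s}\varrho(\dd s),\qquad \|f\|:=|\varrho|([0,\infty]),\qquad
\Lambda_rf:=\int s(1+s)\e^{-rs}\varrho(\dd s).
\]
The integrands are extended to $s=\infty$ by continuity, and $\Lambda:=\Lambda_1$. The values of $f$ on $(0,\infty)$ determine $\varrho$.

The functions with $\varrho\ge0$ form the class $\BB$ of complete Bernstein functions \cite{SSV}. For these, $\|f\|=f(1)$, and $\Lambda f=0$ exactly when $f$ is affine. By weak compactness, a sequence in $\BB$ that is bounded at $z=1$ has a pointwise convergent subsequence. For the same reason, if $f_n\in\BB$ and $f_n\to f$ pointwise, then $f\in\BB$, $\Lambda f_n\to\Lambda f$ and $f_n'(1)\to f'(1)$. Note that $\Lambda[c_H(\cdot/t)]=t\nu_H(t)$.

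\begin{lemma}\label{L:interp}
If $|f(z)|\le\varepsilon(1+z)^2$ for all $z>0$, then $|\Lambda f|\le C\varepsilon^{1/5}\|f\|^{4/5}$.
\end{lemma}

\begin{proof}
In the sector $|\arg z|\le5\pi/6$ we have $|z+s|\ge c(|z|+s)$, so $f(z)/(1+z)^2$ is analytic and bounded by $C\|f\|$ there. The three-lines theorem in the variable $\log z$ bounds it by $C\varepsilon^{1/5}\|f\|^{4/5}$ on the rays $\arg z=\pm2\pi/3$. By the residue theorem, $\Lambda f=-\frac1{2\pi\mathrm i}\int\e^zf(z)\,\dd z$, where the integral runs upwards along these rays.
\end{proof}

Now fix $\zeta>0$. If $m$ is the sum of $m_H$ over some family of cells, let $G^m$ be the Green's function of $\LL+\zeta m$. It corresponds to the rate-one continuous-time walk killed at rate $\zeta m/\pi_\omega$. Put $u^m:=G^m(0,\cdot)$, which decreases in $m$, and $j^m:=\zeta mu^m$, which is the distribution of the killing site. The resolvent identity gives
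\begin{equation}\label{res}
u^m=g-Gj^m,\qquad \|j^m\|_1\le1,\qquad D_m(\zeta):=g(0)-u^m(0)=\la g,j^m\ra.
\end{equation}
If $m$ has finite support, then $j^m=T_mg$, with the symmetric matrix
\[
T_m:=\zeta m(1+G\zeta m)^{-1}=\sqrt m\,\zeta\bigl(1+\zeta\sqrt mG\sqrt m\bigr)^{-1}\sqrt m.
\]
Hence $D_m\in\BB$, and this extends to all $m$ by monotone limits. We abbreviate $D_H:=D_{m_H}$ and $e_H:=T_{m_H}\1$. The function $e_H$ has total mass $c_H(\zeta)$. It is non-negative because $(1+G\zeta m_H)^{-1}\1$ is the probability of never being killed.

\begin{lemma}\label{L:alg}
Let $m$ correspond to a family $\mathcal H$ of cells, and put $j_H:=\zeta m_Hu^m$ for $H\in\mathcal H$. Then
\begin{align}
\|j_H\|_1=\Bigl\la e_H,\,g-\sum_{H'\in\mathcal H\setminus\{H\}}Gj_{H'}\Bigr\ra&\le c_H(\zeta)\bar g_H,&&H\in\mathcal H,\label{flux}\\
0\le D_H+D_m-D_{m+m_H}&\le2\la j^{m_H},Gj^m\ra,&&H\notin\mathcal H.\label{bonf}
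\end{align}
Moreover, every cell satisfies
\begin{equation}\label{single}
c_H(\zeta)\min_{V_H}g^2\le D_H(\zeta)\le c_H(\zeta)\,\bar g_H^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{res}, $(1+G\zeta m_H)u^m=g-\sum_{H'\ne H}Gj_{H'}$. Applying $T_{m_H}$ and summing gives \eqref{flux}. For $\mathcal H=\{H\}$ this reads $\|j^{m_H}\|_1=\la e_H,g\ra$, and \eqref{single} follows from \eqref{res}.

With $u:=u^{m+m_H}$, the middle expression in \eqref{bonf} equals
\[
\la g,\zeta m_H(u^{m_H}-u)\ra+\la g,\zeta m(u^m-u)\ra.
\]
Both terms are non-negative. Since $u^{m_H}-u=G^{m_H}\zeta mu$ and $G^{m_H}\zeta m_Hg=Gj^{m_H}$, the first term equals $\la Gj^{m_H},\zeta mu\ra$, which is at most $\la Gj^{m_H},j^m\ra$. Exchanging the roles of $m$ and $m_H$ bounds the second.
\end{proof}

For the rest of the section, fix $\omega$ for which the almost sure statements of Lemmas~\ref{L:green}--\ref{L:loc} hold. Write $R:=R_t$ and
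\[
F(z):=R^2D_{\pi_\omega}(z/t),\qquad F_r(z):=R^2D_{m^r}(z/t),\qquad m^r:=\sum_{|x_H|>r}m_H.
\]
Let $\Sigma_t^\delta$ be the part of $\Sigma_t$ with $|x|\le\delta R$. The next lemma shows that cells well inside $B(0,R)$ contribute additively.

\begin{lemma}\label{L:inner}
We have $F_R(1)\le C_\omega$ for large $t$. For each $\delta\in\{1,\frac12,\frac14,\dots\}$, as $t\to\infty$,
\[
|\Lambda F-\Lambda F_{\delta R}-\kappa\Sigma_t^\delta|\le C_\omega\delta^{1/6}+o(1+\Sigma_t).
\]
\end{lemma}

\begin{proof}
For $R^{3/4}\le r\le R$, let $E_r:=F_r+R^2\sum_{|x_H|\le r}D_H(\cdot/t)-F$. Add the cells rooted in $B(0,r)$ to $m^r$ one at a time, and apply \eqref{bonf} and \eqref{flux} at each step. The cells rooted outside $B(0,2R)$ are handled by $\|j^m\|_1\le1$ and Lemma~\ref{L:green}(b). This gives
\[
0\le E_r(z)\le C(1+z)^2R^2\sum_{|x_H|\le r}a_H\biggl(R^{-2}+\sum_{\substack{H'\ne H\\|x_{H'}|\le2R}}\bar G(H,H')a_{H'}\biggr).
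\]
The terms covered by Lemma~\ref{L:dens}(b) contribute at most $C(1+z)^2R^{-1/3}$. In the other terms, group the roots into cubes of side $\lceil R^{2/3}\rceil$. By Lemmas~\ref{L:green}(a,b) and~\ref{L:dens}(a), these terms contribute at most $C_\omega(1+z)^2$ times
\[
\frac{r^2}{R^2}+\frac1{R^2}\int_{|x|\le2r}\int_{|y|\le3R}\frac{\dd y\,\dd x}{|x|^2|x-y|^2|y|^2}\le C\frac{r^2}{R^2}\log\frac{2R}r.
\]
Since $r/R\ge R^{-1/4}$, we obtain
\begin{equation}\label{Er}
0\le E_r(z)\le C_\omega(1+z)^2\,r/R.
\end{equation}
The same lemmas and \eqref{res}--\eqref{single} give
\[
F_r(1)\le C_\omega+R^2\sum_{r<|x_H|\le2R}a_H\bar g_H\le C_\omega\log\frac{2R}r,\qquad
R^2\sum_{r<|x_H|\le2r}D_H(1/t)\le C_\omega.
\]
Therefore $\|E_{2r}-E_r\|\le C_\omega\log(2R/r)$ when $2r\le R$. Also $\|E_r\|\le C_\omega R^{1/100}$, by $E_r(1)\ge0$ and Lemma~\ref{L:dens}(b).

Choose $r_0\in[R^{3/4},2R^{3/4})$ such that $R/r_0$ is a power of two. Apply Lemma~\ref{L:interp} and \eqref{Er} to $E_{r_0}$ and to each dyadic increment $E_{2r}-E_r$. The result is
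\begin{equation}\label{LE}
|\Lambda E_{\delta R}|\le C_\omega R^{-1/20+1/100}+C_\omega\sum_{i\colon2^{-i}\le\delta}(i+1)2^{-i/5}\le C_\omega\delta^{1/6}+o(1).
\end{equation}

It remains to evaluate the single-cell terms. By \eqref{single} and Lemmas~\ref{L:green}(a) and~\ref{L:interp},
\[
R^2\bigl|\Lambda[D_H(\cdot/t)]-g(x_H)^2\,t\nu_H(t)\bigr|\le C_\omega\la x_H\ra^{-4-\theta/5}W_{x_H}.
\]
The right side is summable over $H$ by Lemma~\ref{L:loc}(b). For fixed $H$ the left side decays exponentially in $t$, so its sum over $H$ tends to zero by dominated convergence. Finally, $|x|^2g(x)\to\fa$ and each $Y_x(t)\to0$. Hence
\[
R^2\sum_{|x_H|\le\delta R}\Lambda[D_H(\cdot/t)]=\kappa\Sigma_t^\delta+o(1+\Sigma_t).
\]
Together with \eqref{LE}, this proves the lemma.
\end{proof}

The outer cells act as a uniform killing potential. Below, $\mathrm K_i$ denotes the modified Bessel function of the second kind.

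\begin{lemma}\label{L:outer}
Let $\delta,z>0$, and let $t\to\infty$ along a sequence on which $R^2\psi(z/t)\to w$. Then
\[
F_{\delta R}(z)\to\frac{\fa}{\delta^2}\,\frac{\mathrm K_0(q\delta)}{\mathrm K_2(q\delta)},\qquad q:=2\pi\sqrt{\fa w}.
\]
\end{lemma}

\begin{proof}
Concavity gives $1\wedge z\le w\le1\vee z$. Take $\zeta=z/t$ and $m=m^{\delta R}$, and define measures on $\R^4$ by
\[
J_t:=\sum_{|x_H|>\delta R}\|j_H\|_1\,\delta_{x_H/R},\qquad M_t:=R^{-2}\sum_{|x_H|>\delta R}c_H(\zeta)\,\delta_{x_H/R}.
\]
Lemma~\ref{L:dens}(a), used at time $t/z$, shows that $M_t\to w\1_{\{|x|>\delta\}}\dd x$ vaguely. The $J_t$ have mass at most one. Let $J$ be a vague subsequential limit.

Multiply the identity in \eqref{flux} by $f(x_H/R)$, where $f\in C_c(\R^4)$, and sum over $H$. In the resulting double sum, consider the pairs with $|x_H-x_{H'}|\le2\eta R$. Their contribution is bounded by a constant times $\sum c_H(1/t)\bar G(H,H')a_{H'}$, and $c_H(1/t)=O(R^2a_H)$ on the support of $f$. The pairs at distance at most $R^{3/4}$ thus contribute $O(R^{-1/3})$, by Lemma~\ref{L:dens}(b). The others contribute $O(\eta^2)$, by Lemmas~\ref{L:green}(b) and~\ref{L:dens}(a).

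We may therefore insert a continuous cutoff that vanishes for $|x_H-x_{H'}|\le\eta R$ and equals one beyond $2\eta R$. We then pass to the limit using Lemma~\ref{L:green}(c), and let $\eta\downarrow0$. Vague convergence suffices here, since the kernel vanishes at infinity. We obtain
\begin{equation}\label{J}
J=wU\1_{\{|x|>\delta\}}\dd x,\qquad U(x):=\frac{\fa}{|x|^2}-\int\frac{\fa}{|x-y|^2}J(\dd y).
\end{equation}

The density of $J$ is bounded and integrable, so its potential is $C^1$ and vanishes at infinity. Thus $U$ vanishes at infinity and solves
\[
-\Delta U+q^2\1_{\{|x|>\delta\}}U=4\pi^2\fa\,\delta_0.
\]
The solution is unique by the maximum principle. It equals $\fa|x|^{-2}-d$ for $|x|\le\delta$, and a multiple of $\mathrm K_1(q|x|)/|x|$ for $|x|\ge\delta$. We match values and derivatives, using $(\mathrm K_1(y)/y)'=-\mathrm K_2(y)/y$ and $\mathrm K_2(y)=\mathrm K_0(y)+2\mathrm K_1(y)/y$. This gives $d=\fa\delta^{-2}\mathrm K_0(q\delta)/\mathrm K_2(q\delta)$. Finally,
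\[
F_{\delta R}(z)=R^2\la g,j^m\ra\to\int\fa|y|^{-2}J(\dd y)=d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Key Lemma]
Write $\sP_\omega^n(0,0)/\pi_\omega(0)=\int(1-s)^n\mu(\dd s)$. The spectral measure $\mu$ lives on $[0,2]$, is symmetric about $1$ because the graph is bipartite, and satisfies $\int s^{-1}\mu(\dd s)=g(0)<\infty$. Since $D_{\pi_\omega}(\zeta)=\int(\frac1s-\frac1{s+\zeta})\mu(\dd s)$, we have $\Lambda F=tR^2\int\e^{-ts}\mu(\dd s)$.

For $s\in[0,1]$ we have $0\le\e^{-ts}-(1-s)^t\le ts^2\e^{-ts}$. Using the symmetry of $\mu$ and $R^2\le Ct$, we get for even $t$
\[
|\kappa Q_t-\Lambda F|\le C\int(ts)^3\e^{-ts}\frac{\mu(\dd s)}s+C_\omega t^2\e^{-t}\longrightarrow0.
\]

By compactness, it suffices to prove the lemma along sequences on which $R^2\psi(\cdot/t)$ converges to some $\Psi\in\BB$. Then $\Psi(1)=1$, $\Phi_t\to\Lambda\Psi$ and $\beta_t\to\beta:=\Psi'(1)$. If $\Lambda\Psi>0$, then $A_t\to\infty$ by \eqref{APhi}. Bounded terms are then negligible, and Lemma~\ref{L:inner} with $\delta=1$ gives the claim.

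Otherwise $\Psi(z)=1-\beta+\beta z$. By Lemma~\ref{L:dens}(a),
\[
\frac{R^2}{\pi^2}\sum_{\delta R<|x|\le R}|x|^{-4}c_x(z/t)\to2\log(1/\delta)\Psi(z).
\]
Applying $\Lambda$ gives $\Sigma_t-\Sigma_t^\delta\to0$. Also $\Lambda F_{\delta R}\to\Lambda f_\delta$, where $f_\delta\in\BB$ is the limit in Lemma~\ref{L:outer} with $w=\Psi(z)$. In view of Lemma~\ref{L:inner}, it remains to show that
\begin{equation}\label{fd}
\lim_{\delta\downarrow0}\Lambda f_\delta=\kappa\beta\e^{1-1/\beta},
\end{equation}
where the right side is read as zero when $\beta=0$.

The expansion $\mathrm K_0(y)/\mathrm K_2(y)=\frac12y^2(\log(1/y)+\text{const})+o(y^2)$ gives
\[
f_\delta(z)=-\kappa\Psi(z)\log\Psi(z)+C_\delta\Psi(z)+o(1),\qquad\delta\downarrow0,
\]
with $C_\delta$ independent of $z$. Second differences remove the affine term. Moreover,
\[
(\Psi\log\Psi)''(z)=\frac{\beta^2}{\Psi(z)}=\int_0^\infty\e^{-zr}\beta\e^{(1-1/\beta)r}\,\dd r.
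\]
Hence, for each $z>0$,
\begin{multline*}
\int_0^\infty\e^{-zr}(1-\e^{-r})^2\Lambda_rf_\delta\,\dd r=2f_\delta(z+1)-f_\delta(z)-f_\delta(z+2)\\
\longrightarrow\int_0^\infty\e^{-zr}(1-\e^{-r})^2\,\frac{\kappa\beta\e^{(1-1/\beta)r}}{r^2}\,\dd r.
\end{multline*}
By the continuity theorem for Laplace transforms, $\Lambda_rf_\delta\,\dd r$ converges vaguely on $(0,\infty)$. The densities are non-increasing in $r$ and the limiting density is continuous, so they converge pointwise. Taking $r=1$ gives \eqref{fd}.
\end{proof}

\section{Moment bounds on the trap sum}\label{s4}

We now prove Proposition~\ref{P:sum}. Probabilities are estimated under $\PP$, which is enough since $\PP_0\le C\PP$. Call $x$ and $y$ \emph{adjacent} if their windows intersect. Enlarging $r_*$, we may assume that this forces $|x-y|\le|x|^{1/10}$.

Let $t$ be large, and put $R:=R_t$, $L:=\log R$ and $\tau:=L^{-100k-7}$. Sums over $x$ run over $r_*\le|x|\le R$ unless stated otherwise. The finitely many omitted terms of $\Sigma_t$ tend to zero. Split $Z_x:=|x|^{-4}Y_x(t)$ into
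\[
Z_x^{(1)}:=Z_x\wedge\tau,\qquad Z_x^{(2)}:=Z_x\wedge\tau^{-1}-Z_x\wedge\tau,\qquad Z_x^{(3)}:=(Z_x-\tau^{-1})_+.
\]
Let $\Pi_t$ be the sum of $\prod_{i=1}^6\widetilde Z^{(2)}_{x_i}$ over all $6$-tuples of pairwise non-adjacent points.

\begin{lemma}\label{L:mom}
We have
\begin{equation}\label{means}
\pi^{-2}\sum_x\E\widetilde Z_x^{(1)}=A_t+o(1+A_t),\qquad \sum_x\E Z_x^{(2)}=o(1+A_t).
\end{equation}
For every $\eta>0$, each of the events
\begin{equation}\label{events}
\Bigl\{\sum_xZ_x^{(3)}>0\Bigr\},\quad
\Bigl\{\Bigl|\sum_x(\widetilde Z_x^{(1)}-\E\widetilde Z_x^{(1)})\Bigr|>\frac1L\Bigr\},\quad
\bigl\{\Pi_t>\eta^6(1+A_t)^6\bigr\}
\end{equation}
has probability at most $C_\eta\Phi_tL^{-4}$.
\end{lemma}

\begin{proof}
By stationarity,
\[
\sum_x\PP(Z_x>u)\le\E\,\#\{x\ne0\colon|x|^4<Y_0(t)/u\}\le C\Phi_t/u.
\]
Taking $u=1/\tau$ handles the first event. Integrating over $u\in[\tau,1/\tau]$ gives $\sum_x\E Z_x^{(2)}\le C\Phi_t\log L$. This is $o(1+A_t)$, because $\Phi_tL\le C(1+A_t)$ by \eqref{APhi}. Next, uniformly in $y\ge0$,
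\[
\sum_x\bigl(1\wedge y|x|^{-4}\bigr)=\pi^2y\log_+\frac{R^2}{\sqrt{1\vee y}}+O(y).
\]
Hence $\pi^{-2}\sum_x\E Z_x^{(1)}=A_t+O(\Phi_t\log L)$. Passing to $\widetilde Z_x^{(1)}$ costs at most $\tau\sum_x\PP(\GG_x^\cc)=o(1)$. This proves \eqref{means}.

Each point is adjacent to at most $CL^{100k}$ points, so
\[
\operatorname{Var}\Bigl(\sum_x\widetilde Z_x^{(1)}\Bigr)\le CL^{100k}\tau\sum_x\E Z_x\le C\Phi_tL^{-6}.
\]
Chebyshev's inequality now handles the second event. By independence, $\E\Pi_t\le(C\Phi_t\log L)^6$. The third event therefore has probability at most $C_\eta\Phi_t(\log L)^6L^{-5}$.
\end{proof}

The factor $\Phi_t$ in these bounds makes them summable for every law, however slowly $R_t$ grows. Starting from a large $t_0$, define $t_{i+1}:=t_i(1+(\log R_{t_i})^{-2})$. Clearly $t_i\to\infty$.

\begin{lemma}\label{L:grid}
We have $\sum_i\Phi_{t_i}(\log R_{t_i})^{-4}<\infty$. Moreover, $\PP_0$-a.s., uniformly in $x$ and in $t\le t'\le t(1+2L^{-2})$,
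\begin{equation}\label{interp}
Y_x(t')\le(1+o(1))Y_x(t),\qquad \Sigma_{t'}\le(1+o(1))\Sigma_t+o(1),\qquad A_{t'}=A_t+o(1).
\end{equation}
\end{lemma}

\begin{proof}
If $2^j\le R_{t_i}<2^{j+1}$ and $i\ge1$, monotonicity of $\nu_0$ gives
\[
\Phi_{t_i}\le C4^jj^2\int_{t_{i-1}}^{t_i}\E\nu_0(u)\,\dd u.
\]
By \eqref{elem}, the integrals belonging to a given $j$ add up to at most $C4^{-j}$. The series is thus bounded by $C\sum_jj^{-2}$.

The first bound in \eqref{interp} follows from $1\le R_{t'}^2/R_t^2\le t'/t$ and the monotonicity of $\nu_x$. For the second, the shell $R_t<|x|\le R_{t'}$ contributes $o(1)$, by \eqref{elem} and Lemma~\ref{L:dens}(a). For the third, \eqref{elem} gives $\E|t\partial_tY_0(t)|\le C$, and so $\E|Y_0(t')-Y_0(t)|\le CL^{-2}$. The function $y\mapsto y\log_+(R^2/\sqrt{1\vee y})$ is $2L$-Lipschitz, and changing $R_t$ to $R_{t'}$ changes it by at most $CyL^{-2}$. Hence $|A_{t'}-A_t|\le C/L$.
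\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sum}, parts (1) and (2)]
By \eqref{tilde}, Lemma~\ref{L:loc}(b) and $\tau\to0$, dominated convergence gives $\sum_x|Z_x^{(1)}-\widetilde Z_x^{(1)}|\to0$ a.s. So, at times when the first two events in \eqref{events} fail,
\begin{equation}\label{SA}
\Sigma_t=A_t+\pi^{-2}\sum_xZ_x^{(2)}+o(1+A_t).
\end{equation}
With Lemma~\ref{L:mom}, this gives convergence in probability. By Lemma~\ref{L:grid} and Borel--Cantelli, the events \eqref{events} occur at only finitely many $t_i$. Since $Z_x^{(2)}\ge0$, we get $\liminf_i\Theta'_{t_i}\ge0$ a.s., and \eqref{interp} extends this to all $t$. Convergence in probability forces equality, which proves (1).

Now suppose that $\E Y_0^*<\infty$. By the spatial ergodic theorem, the sum of $Y_y^*$ over a shell of radius $r$ and width $o(r)$ is $o(r^4)$ a.s. We also have $Z_y^{(2)}\le(1+A_t)|y|^{-4}Y_y^*$. Given $\eta>0$, these facts, \eqref{tilde} and Lemma~\ref{L:loc}(b) provide $r_1=r_1(\omega)$ such that, for all large $t$ and all $|x|\ge r_1$,
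\[
\sum_{|y|\ge r_1}|Z_y^{(2)}-\widetilde Z_y^{(2)}|\le\eta,\qquad
\sum_{\substack{|y|\ge r_1\\y\text{ adjacent to }x}}\widetilde Z_y^{(2)}\le\eta(1+A_t).
\]
Suppose that $S:=\sum_{|x|\ge r_1}\widetilde Z_x^{(2)}$ exceeds $6\eta(1+A_t)$. Choosing the six points in turn gives
\[
\Pi_t\ge\prod_{i=0}^5\bigl(S-i\eta(1+A_t)\bigr)>\eta^6(1+A_t)^6.
\]
This happens at only finitely many grid times. The terms $Z_x^{(2)}$ with $|x|<r_1$ tend to zero, and $\eta$ is arbitrary. Hence $\sum_xZ_x^{(2)}=o(1+A_t)$ along the grid, and (2) follows from \eqref{SA} and \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sum}, part (3)]
Here $x$ ranges over all $|x|\ge r_*$. Fix $M\ge1$ and put
\[
\mathcal A_x:=\{Y_x^*>(M+2)|x|^4\},\qquad \widetilde{\mathcal A}_x:=\{\widetilde Y_x^*>(M+1)|x|^4\}.
\]
Since $\E Y_0^*=\infty$, we have $\sum_x\PP(\mathcal A_x)=\infty$. Let $\mathcal N_x$ be the union of the following three events:
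\begin{itemize}
\item $\GG_x'$ fails;
\item $|Y_x^*-\widetilde Y_x^*|>|x|^4$;
\item two distinct edges within distance $|x|^{1/8}$ of $x$ have $w_b>|x|^{7/2}$.
\end{itemize}
The last has probability $O(|x|^{-6})$. With \eqref{tilde} and Lemma~\ref{L:loc}(b), this gives $\sum_x\PP(\mathcal N_x)<\infty$.

Cut each shell $\{2^j\le|x|<2^{j+1}\}$ into blocks by a cubic grid of mesh $2^{j/9}$. On $\mathcal A_x\setminus\mathcal N_x$, Lemma~\ref{L:loc}(a) provides an edge $b\in\B_x$ with $w_b\ge c|x|^4\ell_x^{-8}$. The sets $\B_x$ are disjoint. So, for a distant block $I$, the events $\mathcal A_x\setminus\mathcal N_x$ with $x\in I$ are disjoint. They are contained in $\widetilde{\mathcal A}_I:=\bigcup_{x\in I}\widetilde{\mathcal A}_x$, and therefore $\sum_I\PP(\widetilde{\mathcal A}_I)=\infty$.

The windows of a block meet those of boundedly many other blocks. The blocks thus split into finitely many classes, within each of which the $\widetilde{\mathcal A}_I$ are independent. By the two Borel--Cantelli lemmas, a.s.\ there are infinitely many $x$ for which $\GG_x$ holds and $Y_x^*>M|x|^4$.

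For such an $x$, choose $t\ge1$ with $Y_x(t)>M|x|^4(1+A_t)$. Since $Y_x(t)\le C\ell_x^4R_t^2$, we have $R_t\ge|x|^{3/2}$ once $|x|$ is large. Let $t''$ be the largest even integer not exceeding $t$. Then $|x|\le R_{t''}$, and \eqref{interp} gives $\Sigma_{t''}\ge(\pi^{-2}M-o(1))(1+A_{t''})$. As $M$ is arbitrary, (3) follows.
\end{proof}

\section{Green's function input}\label{s5}

This section proves Lemmas~\ref{L:scale}, \ref{L:green} and~\ref{L:loc}. The main external input is the following case of \cite[Theorem~1.2]{ABDH}. For $\omega_b\ge1$ it is \cite[Theorem~1.3]{BD}.

\begin{proposition}\label{P:ABDH}
Assume \eqref{super}. There are constants $c_1,c_2,\chi>0$ and random variables $N_x$, with $\PP(N_x>n\,|\,x\in\CC)\le C\e^{-cn^\chi}$, such that
\begin{equation}\label{GB}
c_1|x-y|^{-2}\le G(x,y)\le c_2|x-y|^{-2}
\end{equation}
whenever $x,y\in\CC$ and $|x-y|\ge N_x$. Moreover, there is a constant $\fa\in(0,\infty)$ such that, $\PP_0$-a.s., $|y|^2G(0,y)\to\fa$ as $y\to\infty$ in $\CC$.
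\end{proposition}

Choose $\alpha'\ge1\vee\alpha$ with $\PP(\omega_b\ge\alpha')<1/8$, and call $b$ \emph{heavy} if $\omega_b\ge\alpha'$. By path counting, the diameter of a cluster of heavy edges has an exponential tail. Let $U_H$ be the union of $V_H$ and the heavy clusters meeting it. Then $\capa(V_H)\le\EE(\1_{U_H})\le8\alpha'|U_H|$, and \eqref{elem} gives
\begin{equation}\label{cU}
c_H(z)\le8\alpha'|U_H|\Bigl(1\wedge\sum_{b\in H}\xi_b(z)\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:scale}]
The tail bounds for holes and heavy clusters show that $\sum_{x_H=0}|U_H|$ has all moments. This proves the first claim. The cells and the sets $U_H$ are determined by $\omega\wedge\alpha'$. Given that field, $\xi_b(z)\le\alpha'z$ if $b$ is not heavy. If $b$ is heavy, the conditional mean of $\xi_b(z)$ is at most $\E\xi_b(z)/\PP(\omega_b\ge\alpha')$. Since $\E\xi_b(z)\ge cz$ for $z\le1$, the upper bound on $\psi$ follows from \eqref{cU}.

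For the lower bound, let $b=(0,\hat\e_1)$. Consider the event that $b$ is a strong edge of $\CC_\alpha$ and that the diagonal Green's function of the network $\omega\wedge\alpha$ is at most $M$ at both endpoints. For large $M$ it has positive probability. Conditionally on it, $\omega_b$ has its original law conditioned on $\omega_b\ge\alpha$. On this event $H=\{b\}$ is a cell, and $\tr K_H\le2M\omega_b$ by Rayleigh monotonicity. Hence
\[
c_H(z)\ge\frac{z\|m_H\|_1}{1+z\tr K_H}\ge\frac{2z\omega_b}{1+2Mz\omega_b}\ge c\,\xi_b(z).
\]
It remains to note that $\E(\xi_b(z)\,|\,\omega_b\ge\alpha)\ge\E\xi_b(z)$.
\end{proof}

Let $S_x\ge2$ be the least integer with the following two properties. First, if $x\in\CC$, then \eqref{GB} holds for all $y\in\CC$ with $|x-y|\ge S_x$. Second, any hole, heavy cluster or finite cluster of positive edges that contains $x$ has diameter at most $S_x$. The diameters of finite supercritical clusters have exponential tails \cite[Theorems~8.18 and~8.21]{G}. Thus $S_x$ has a stretched exponential tail.

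Put $\ell(r):=(\log r)^k$ and
\[
\GG(r):=\{S_y\le\ell(r)\text{ for all }|y|\le2r^2\},\qquad\GG_x:=\GG(|x|).
\]
We discard from these events the null set on which $G$ is infinite or an infinite cluster is not unique. For $k\ge3$ large enough, $\PP(\GG(r)^\cc)$ decays faster than any power of $r$, and a.s.\ $\GG(r)$ holds for all large $r$.

\begin{lemma}\label{L:good}
There is $\theta'>0$ such that the following hold on $\GG(r)$, for $r$ large and $\ell:=\ell(r)$.
\begin{enumerate}
\item[(a)] If $|x_H|\le r^2$, then $V_H\subset B(x_H,2\ell)$ and $U_H\subset B(x_H,3\ell)$.
\item[(b)] If $H\ne H'$ are rooted in $B(0,r^2)$, then $\bar G(H,H')\le C\ell^6\la x_H-x_{H'}\ra^{-2}$.
\item[(c)] If $B(x,\rho)\subset B(0,r^2)$, $u$ is harmonic on $B(x,\rho)\cap\CC$ and $\ell\le\rho'\le\rho$, then
\[
\osc_{B(x,\rho')\cap\CC}u\le C(\rho'/\rho)^{\theta'}\max_{B(x,\rho+1)\cap\CC}|u|.
\]
\end{enumerate}
\end{lemma}

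\begin{proof}
Part (a) follows from the definition of $\GG(r)$.

For (b), by \eqref{GB} it suffices to show that $\bar G(H,H')\le C\ell^4$. Let $v\in V_H\cap\CC_\alpha$. A strong path with at most $C\ell^4$ edges joins $v$ to a point $v'$ with $|v-v'|\ge\ell$. The unit current from $v$ to infinity is at most one on each edge. Hence
\[
G(v,\cdot)\le G(v,v)\le G(v,v')+C\ell^4/\alpha\le C\ell^4.
\]
Any other point of $V_H$ lies in the hole of $H$. This hole is disjoint from $V_{H'}$, so $G(\cdot,y')$ is harmonic on it for each $y'\in V_{H'}$. Its boundary is $V_H\cap\CC_\alpha$, and the maximum principle completes the proof of (b).

For (c) we use the classical balayage argument. Let $h\ge\ell$ and let $M$ be a large constant. Suppose that $B(x,Mh)\subset B(0,r^2)$, and that $u$ is harmonic on $B:=B(x,Mh)\cap\CC$ and non-negative on $B$ and its boundary. Let $G_B$ be the Green's function killed outside $B$. The balayage of $u$ onto $B(x,3h)\cap\CC$ represents $u$ on that set as $G_B\sigma$, with $\sigma\ge0$ supported in $\{3h-1<|y'-x|\le3h\}$. For such $y'$ and for $y\in B(x,h)\cap\CC$, \eqref{GB} gives
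\[
c_1(4h)^{-2}-c_2((M-3)h)^{-2}\le G_B(y,y')\le c_2h^{-2}.
\]
Thus $\max u\le C\min u$ on $B(x,h)\cap\CC$. Applied to $\sup u-u$ and $u-\inf u$, this shows that the oscillation of a harmonic function contracts by a fixed factor from radius $Mh+1$ to radius $h$. Iteration gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:green}]
Part (b) holds on $\GG(R)$. Part (a) follows from \eqref{GB} and Lemma~\ref{L:good}(a,c), applied with $r=|x_H|$ to $g$ on $B(x_H,r/2)$. The constant $C_\omega$ absorbs finitely many exceptional cells.

For (c), fix $\eta>0$. By Proposition~\ref{P:ABDH}, for large $N$ the stationary set
\[
\bigl\{x'\in\CC\colon\bigl||x'-y|^2G(x',y)-\fa\bigr|\le\eta\text{ for all }y\in\CC\text{ with }|x'-y|\ge N\bigr\}
\]
has positive density. By the ergodic theorem, every $x\in B(0,MR)$ is within distance $o(R)$ of a point $x'$ of this set, uniformly in $x$. Apply Lemma~\ref{L:good}(c) to $G(\cdot,y)$ on $B(x,R/(2M))$. It gives $|G(x,y)-G(x',y)|=o(|x-y|^{-2})$, and (c) follows.
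\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:loc}]
For every $u$ we have $\E\xi_b(z)\ge(1\wedge zu)\PP(\omega_b\ge u)$. With Lemma~\ref{L:scale}, this gives $\xi_b(z)\le Cw_b\psi(z)$ for $z\le1$. Part (a) now follows from \eqref{cU} and Lemma~\ref{L:good}(a).

For $0<u<1$ we have $\E(1\wedge uw_b)\le u(1+\log(1/u))$. Hence
\[
\E(1\wedge\epsilon_xW_x|x|^{-4})\le\PP(\GG_x^\cc)+C\ell_x^{-1}|x|^{-4}\log|x|.
\]
This is summable because $k\ge3$, which proves (b).

For (c), write $\ell:=\ell_x$ and $B:=B(x,\ell^{25})$. On $\GG_x$, a point of $B(x,4\ell)$ belongs to $\CC$ exactly when positive edges connect it to a point at distance more than $\ell$. The same is true of $\CC_\alpha$ and strong edges. So $\omega$ and $\omega'$ have the same cells $H$ with root $x$, the same $m_H$, and the same killed Green's function $G_B$ on $V_H$.

We compare $G_B$ with $G$ as quadratic forms. The kernel $\Delta_B:=G-G_B$ is positive semidefinite. By \eqref{GB}, $\Delta_B(y,y)\le C\ell^{-50}$ for $y\in B(x,4\ell)\cap\CC$. Let $\sigma$ be supported on $V_H$ and put $h:=\Delta_B\sigma$. Then $h$ is harmonic in $B$, and $h(y)^2\le\Delta_B(y,y)\la\sigma,\Delta_B\sigma\ra$. No heavy edge leaves $U_H$, so
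\[
\EE(h\1_{U_H})=\sum_{y\in U_H,\,y'\notin U_H}\omega_{yy'}h(y)h(y')\le C\ell^{-46}\la\sigma,\Delta_B\sigma\ra.
\]
On the other hand,
\[
\la\sigma,\Delta_B\sigma\ra^2=\la\sigma,h\1_{U_H}\ra^2\le\la\sigma,G\sigma\ra\,\EE(h\1_{U_H}).
\]
Together these give $(1-C\ell^{-46})G\le G_B\le G$ as forms on $V_H$, in both environments.

The two matrices $K_H$ therefore agree as forms up to a factor $1+C\ell^{-46}$. Matrix inversion reverses order, so the same is true of the two values of $c_H(z)=\la\sqrt{m_H},(K_H+1/z)^{-1}\sqrt{m_H}\ra$, for every $z>0$. By Lemma~\ref{L:interp}, the two values of $t\nu_H(t)$ differ by at most $C\ell^{-46/5}c_H(1/t)$. This proves (c).
\end{proof}

\section{Density estimates}\label{s6}

\begin{proof}[Proof of Lemma~\ref{L:dens}(a)]
Since $c_x(1/t)$ is monotone in $t$, it suffices to consider the times at which $R^2$ is an integer, provided we treat the larger class of cubes $I\subset\{R^{3/5}\le|x|\le R^2\}$ of side at least $R^{3/5}$. By \eqref{tilde}, we may replace $c_x$ by $\widetilde c_x$.

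In this region $0\le\widetilde c_x(1/t)\le C(\log R)^{4k}$. Lemma~\ref{L:scale} and the Cauchy--Schwarz inequality give $\E\widetilde c_x(1/t)=(1-o(1))R^{-2}$. Split $I$ into residue classes modulo an integer of order $(\log R)^{25k}$, chosen so that the windows within a class are disjoint. The sum over a class has independent terms and mean at least $R^{2/5-o(1)}$. By Chernoff's bound, a relative deviation of any fixed size has probability at most $\exp(-R^{1/3})$ for large $R$. There are only polynomially many cubes and classes, so Borel--Cantelli applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:dens}(b)]
Identify each edge with its midpoint and write $\xi_b:=\xi_b(1/t)$. By \eqref{cU} and Lemmas~\ref{L:green}(a) and~\ref{L:good}(a,b), the three sums are at most $C_\omega(\log R)^C$ times
\[
\sum_{|b|\le2R}\frac{\xi_b}{\la b\ra^4},\qquad
\sum_{|b|\le2R^{3/4}}\frac{\xi_b}{\la b\ra^2},\qquad
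\sum_{b\ne b'}\frac{\xi_b\xi_{b'}}{\la b\ra^2\la b-b'\ra^2\la b'\ra^2},
\]
respectively. In the last sum $|b|,|b'|\le2R^{3/2}$ and $\min\{|b|,|b'|,|b-b'|\}\le2R^{3/4}$. The edges there are distinct because distinct cells share no edge.

The $\xi_b$ are independent, with mean at most $CR^{-2}$ by Lemma~\ref{L:scale}. The three expectations are therefore at most
\[
CR^{-2}\log R,\qquad CR^{-1/2},\qquad CR^{-5/2}\log R.
\]
Each is smaller than the claimed bound by a power of $R$. This remains true if the summation ranges are enlarged by a constant factor. Markov's inequality and Borel--Cantelli along $R=2^j$, together with the monotonicity of $\xi_b$, complete the proof.
\end{proof}

\section{Finite means and regularly varying tails}\label{s7}

We begin with the criterion in Remark~\ref{rem}(1). The quantity $u\PP(\omega_b>u)/\fm(u)$ is the derivative of $\log\fm(u)$ with respect to $\log u$. If it stays below $1-c$, then Lemma~\ref{L:scale} shows that every limit $\Psi$ of $R_t^2\psi(\cdot/t)$ satisfies $\Psi(z)\ge c'z^c$ for $z\ge1$. Since $\Psi$ is concave, $\Psi'(1)>0$. Compactness then gives $\liminf\beta_t>0$.

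\begin{proof}[Proof of Corollary~\ref{C:finite}]
By stationarity, $\E\sum_{x_H=0}\|m_H\|_1=\bar m$. Monotone convergence gives $\psi(z)/z\to\bar m$ as $z\downarrow0$. Hence $R_t^2\sim t/\bar m$ and $\beta_t\to1$. By \eqref{elem},
\[
Y_0^*\le\sup_{t\ge1}Y_0(t)\le C\sum_{x_H=0}\|m_H\|_1,
\]
so Theorem~\ref{Th}(2) applies. Dominated convergence gives $\Phi_t\to0$. The identity $\int_0^\infty t\nu_H(t)\,\dd t=\|m_H\|_1$ gives $\int_1^\infty\Phi_t\,\dd t/t<\infty$. The stated properties of $A_t$ now follow from \eqref{APhi} and \eqref{interp}.

For \eqref{rho} we use the trap of \cite{BBHK,BB}. With probability $\rho_n$, the edge $b=(0,\hat\e_1)$ has $\omega_b\ge1/2$ and its fourteen neighboring edges have conductances in $[1/n,2/n]$. We require in addition that each outer endpoint of these edges has resistance at most $M$ to infinity, in the network of strong edges that do not meet $b$. This event is independent of the trap and does not depend on $n$. It has positive probability for large $M$, by the transience of $\CC_\alpha$ and a modification of finitely many edges.

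On both events, and for large $n$, the fifteen edges form a cell $H$ with a deterministic root. It satisfies $\|m_H\|_1\le3$, $\tr K_H\le Cn$ and
\[
\int s^{-1}\mu_H(\dd s)=\la m_H,Gm_H\ra\ge\tfrac14G(0,0)\ge n/112.
\]
It follows that $\mu_H([c/n,C/n])\ge c$, and so $\nu_H(2n)\ge cn^{-2}$. By stationarity $\Phi_{2n}\ge c\rho_n$, and \eqref{APhi} gives \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rv}]
Take $\alpha=1$, so that every edge is a cell. Let $b=(0,\hat\e_1)$. The capacity $\sC$ of its endpoints is independent of $\omega_b$. It has all moments, and it is bounded below by a positive constant by Rayleigh monotonicity. We have
\[
\frac1{c_{\{b\}}(z)}=\min\Bigl\{\la\sigma,G\sigma\ra+\frac{\la\sigma,\sigma\ra}{z\omega_b}\Bigr\},
\]
where $\sigma$ ranges over functions on $\{0,\hat\e_1\}$ with sum one. Minimizing the two terms separately gives a lower bound. For an upper bound, take $\sigma=(\frac12,\frac12)$. It differs from the normalized equilibrium measure by a dipole of strength at most $\frac12$, which is $G$-orthogonal to that measure. Thus
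\[
\frac1\sC+\frac1{2z\omega_b}\le\frac1{c_{\{b\}}(z)}\le\frac1\sC+\frac1{2z\omega_b}+\frac1{4\omega_b}.
\]
So $c_{\{b\}}(z)$ equals $2z\omega_b\sC/(2z\omega_b+\sC)$ up to a factor $1+z$. By Lemma~\ref{L:interp},
\begin{equation}\label{edge}
|t\nu_{\{b\}}(t)-N_t|\le Ct^{-1/5}c_{\{b\}}(1/t),\qquad N_t:=\sC\,h\Bigl(\frac{t\sC}{2\omega_b}\Bigr),\quad h(y):=y\e^{-y}.
\end{equation}
Up to an $L^1$-error $O(t^{-1/5})$, the variable $Y_0(t)$ is therefore a sum of four variables distributed as $R_t^2N_t$.

Let $\varphi$ be $h$ or $h\wedge\eta$, with $\eta>0$. Potter's bounds \cite[Theorem~1.5.6]{BGT} give $p(T/y)\le C(1+y)^2p(T)$ for $T\ge1$ and $y>0$. By dominated convergence, as $T\to\infty$,
\[
\E\varphi(T/\omega_b)=-\int_0^\infty\varphi'(y)p(T/y)\,\dd y\sim p(T)\,\gamma\int_0^\infty\varphi(y)y^{\gamma-1}\dd y.
\]
Condition on $\sC$ and use the bound $\E(N_t|\sC)\le C\sC p(t)$. We obtain
\[
\E N_t\sim k_\gamma p(t),\quad k_\gamma:=2^\gamma\gamma\Gamma(1+\gamma)\E\sC^{1-\gamma},\qquad
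\lim_{\eta\downarrow0}\limsup_{t\to\infty}\frac{\E(N_t\wedge\eta)}{p(t)}=0.
\]
On $\{N_t>\eta\}$ we have $\log_+(R_t^2/\sqrt{1\vee R_t^2N_t})\le\log R_t+C_\eta$. This bounds $A_t$ from above, and \eqref{APhi} gives the matching lower bound. Since $\log R_t\sim\frac\gamma2\log t$ by Lemma~\ref{L:scale}, we conclude that
\begin{equation}\label{Arv}
A_t=(2\gamma k_\gamma+o(1))R_t^2\,p(t)\log t+o(1).
\end{equation}

If $\gamma<1$, Karamata's theorem gives $\fm(t)\asymp tp(t)$. Then $A_t\asymp\log t$, and the first terms in the brackets of \eqref{main} and \eqref{rv} are both negligible. If $\gamma=1$, then $\fm$ is slowly varying. The inequalities $(u\wedge\eta T)/(1+\eta)\le u/(1+u/T)\le u\wedge T$ give
\[
t\psi(1/t)\sim8\,\E\frac{\omega_b}{1+2\omega_b/(t\sC)}\sim8\fm(t),
\]
and hence $\beta_t\to1$. In both cases, inserting \eqref{Arv} in Theorem~\ref{Th}(1) with $t=2n$ proves the first two assertions.

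Finally, suppose that $\gamma<1$ or $p(u)\sim c/u$. Then $(1+A_t)/R_t^2\asymp p(t)\log t$. Choose $M$ with $\PP(\sC\le M)>0$, and take $t=\omega_b$ in \eqref{edge}. When $\sC\le M$ and $\omega_b$ is large, this gives $Y_0^*\ge c/(p(\omega_b)\log\omega_b)$. Splitting the range of $\omega_b$ dyadically shows that $\E Y_0^*\ge c\sum_{j\ge j_0}1/j=\infty$. So Theorem~\ref{Th}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
We may assume that $\lambda_n\ge1$. For $u\ge1$, put
\[
\varepsilon(u):=\sup_n\lambda_n^{-1/2}\Bigl(1\wedge\frac{\log(2+n)}{\log(2+u)}\Bigr),\qquad
p(u):=\frac{\varepsilon(u)}u\exp\int_1^u\frac{\varepsilon(v)}v\,\dd v.
\]
The function $\varepsilon\le1$ decreases to zero and satisfies $\varepsilon(n)\ge\lambda_n^{-1/2}$. It is continuous and slowly varying, because $\varepsilon(u)\log(2+u)$ is non-decreasing. So $p$ is the tail of a law on $[1,\infty)$, and it is regularly varying with index $-1$. This law has $\fm(u)=\exp\int_1^u\varepsilon(v)\,\dd v/v$, and hence $np(n)/\fm(n)\ge\lambda_n^{-1/2}$. The almost sure lower bound in Corollary~\ref{C:rv} gives (2).

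For (1), let $\hat X$ be the variable-speed walk, with generator $-\LL$. By \cite[Theorem~1.1]{BD}, for a.e.\ $\omega$ it converges under diffusive scaling to a non-degenerate Brownian motion. Put $T(u):=\int_0^u\pi_\omega(\hat X_v)\,\dd v$. The process $\hat X\circ T^{-1}$ is the chain $X$ run with i.i.d.\ mean-one exponential holding times. Since $R^2:=R_t^2\sim t/(8\fm(t))$, it suffices to show that, for a.e.\ $\omega$ and every $r>0$,
\begin{equation}\label{clock}
T(rR^2)/t\to r\quad\text{in probability under the quenched law.}
\end{equation}
Monotonicity then makes the convergence locally uniform in $r$.

Fix $y,z>0$ and kill $\hat X$ by two independent mechanisms, with rates $z\pi_\omega/t$ and $yR^{-2}$. The probability that the second acts first is
\[
P_t:=\int_0^\infty y\e^{-yr}E_\omega^0\bigl(\e^{-zT(rR^2)/t}\bigr)\dd r,
\]
where $E_\omega^0$ is the quenched expectation. We treat the second mechanism as an additional one-point cell at every site. Since $G\le C$, such a cell has $yR^{-2}/(1+yR^{-2}G(x,x))\sim yR^{-2}$ in place of $c_H(z/t)$. Lemma~\ref{L:alg} applies to the enlarged family. So does the proof of Lemma~\ref{L:dens}(b), with the deterministic weight $yR^{-2}$ in place of $\xi_b$ for the new cells.

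By \eqref{flux} and Lemma~\ref{L:dens}, removing all cells rooted in $B(0,\delta R)$ changes $P_t$ by $O(\delta^2)+o(1)$. For the remaining cells, carry out the derivation of \eqref{J} separately for the two kinds. As $R^2\psi(z/t)\to z$, the two rescaled killing distributions converge vaguely to $zU\1_{\{|x|>\delta\}}\dd x$ and $yU\1_{\{|x|>\delta\}}\dd x$, where $U$ corresponds to $w=y+z$.

The function $U$ decays exponentially, so its equation shows that these two limits have total mass one. No mass escapes to infinity, and letting $\delta\downarrow0$ gives $P_t\to y/(y+z)$. The continuity theorem for Laplace transforms in $y$, together with monotonicity in $r$, gives $E_\omega^0(\e^{-zT(rR^2)/t})\to\e^{-zr}$ for all $r,z>0$. This is \eqref{clock}.
\end{proof}

\end{document}
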